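# The density of states of twisted bilayer graphene in a magnetic field: all orders, all Landau levels, sharp remainders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Kim and Zhu obtained two-term strong-field asymptotics for the density of states of the chiral and anti-chiral Bistritzer–MacDonald models near a fixed Landau level. We treat the full model and prove a complete expansion that is uniform in both the Landau index and the field strength. Its leading term is given by the holonomy of the tunnelling potential around cyclotron orbits. For a fixed level we prove a complete expansion whose remainder is optimal in both its size and the number of derivatives of the test function. We also find the next term of the chiral formula and correct a coefficient in the anti-chiral one.

## 1. Results

### 1.1. Setting

Let $\Gamma\subset\mathbb R^2$ be a lattice with period cell $\Omega$, and let $\operatorname{Ave}$ denote the mean over $\mathbb T=\mathbb R^2/\Gamma$. For $B>0$ put $D_j=-i\partial_{x_j}$ and $\Pi=(D_1,D_2+Bx_1)$. On $L^2(\mathbb R^2;\mathbb C^2\otimes\mathbb C^d)$ consider
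$$H=\sigma\cdot\Pi+\mathcal V,\qquad \mathcal V=\sigma_1A_1+\sigma_2A_2+\Phi+\sigma_3M,$$
where $A_1,A_2,\Phi,M$ are smooth, $\Gamma$-periodic, Hermitian $d\times d$ matrices. Set
$$F=\partial_1A_2-\partial_2A_1+i[A_1,A_2],\qquad \lambda_n=\operatorname{sgn}(n)\sqrt{2|n|},\qquad E_n=\lambda_n\sqrt B .$$
The regularized trace is $\widetilde{\operatorname{Tr}}f(H)=|\Omega|^{-1}\operatorname{Tr}(1_\Omega f(H)1_\Omega)$. We study
$$\rho_{n,B}(g)=\frac{2\pi}{B}\,\widetilde{\operatorname{Tr}}\,g(H-E_n),\qquad \operatorname{supp}g\subset I,$$
where $I$ is an arbitrary fixed bounded open interval. The spectrum of $H$ lies within $\|\mathcal V\|_\infty$ of $\{E_n\}$, so after a cutoff this covers the test functions of [BKZ].

The Bistritzer–MacDonald (BM) Hamiltonian of [BKZ] has this form once its two layers are conjugated by $e^{\pm i\theta\sigma_3/4}$. Then $d=2$ and
$$A_1+iA_2=\alpha_1\begin{pmatrix}0&U\\U_-&0\end{pmatrix},\quad \Phi=\alpha_0\cos\tfrac\theta2\begin{pmatrix}0&V\\ \bar V&0\end{pmatrix},\quad M=\alpha_0\sin\tfrac\theta2\begin{pmatrix}0&iV\\-i\bar V&0\end{pmatrix}.$$
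Here $\zeta=x_1+ix_2$, $U_-(\zeta)=U(-\zeta)$, $U(\bar\zeta)=\overline{U(\zeta)}$ and $V(\bar\zeta)=\overline{V(\zeta)}$. The matrix $F$ is traceless, with
$$F_{11}=\tfrac{\alpha_1^2}{2}(|U_-|^2-|U|^2),\qquad F_{12}=-i\alpha_1(\partial_\zeta U-\overline{\partial_\zeta U_-}).$$
Thus $F^2=2\mathfrak U$, where $\mathfrak U=\frac12(F_{11}^2+|F_{12}|^2)$ is the function of that name in [BKZ].

### 1.2. Previous results

The best results I know for this model are [BKZ, Theorems 1 and 2]. For fixed $n$ and $B\to\infty$, they give two terms of $\widetilde{\operatorname{Tr}}f(H)$ in two cases:

- for $\alpha_0=0$ (chiral), with error $O_n(B^{-1/2+\epsilon}\|f\|_{C^K})$, where $K\ge 6/\epsilon-2$;
- for $\alpha_1=0$ (anti-chiral), with error $O_n(B^{\epsilon}\|f\|_{C^K})$, where $K\ge3/\epsilon-1$.

That paper also describes the form of the higher chiral terms. Later work concerns flat bands in a magnetic field [BZ] and small-angle expansions without a field [CM].

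For magnetic Schrödinger operators, complete expansions with smooth test functions are known for finitely many Landau levels [W, DD]. For decaying scalar potentials, the leading cluster asymptotics are known when $n\to\infty$ with $B$ fixed [PRV] or with $n/B$ fixed [HPUV]. The latter involve averages over cyclotron circles. Holonomy factors also occur in semiclassical trace formulas at a fixed classical energy [GU, BK]. To my knowledge, no expansion uniform across these regimes was known.

### 1.3. New results

Constants may depend on $d$, $I$, the order $J$, and bounds for finitely many derivatives of $\mathcal V$. They do not depend on $\Gamma$.

For $X\in\mathbb T$ and $r>0$, define the unitary matrix $\mathcal W(\phi)$ by $\mathcal W(0)=1$ and
$$\mathcal W'(\phi)=-ir\,(\Phi+A_1\cos\phi+A_2\sin\phi)\big(X+r(\sin\phi,-\cos\phi)\big)\,\mathcal W(\phi).$$
Let $e^{-i\vartheta_\ell(X,r)}$, $1\le\ell\le d$, be the eigenvalues of the holonomy $\mathcal W(2\pi)$.

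**Theorem 1 (all levels, all fields).** There are distributions $a_j(\cdot\,;r)$, for $j\ge0$ and $r>0$, with the following property. For every $J\ge1$ there are $K$ and $C$ such that, for **all** $B>0$ and $n\ge1$ with $E_n\ge1$, and all $g\in C_c^K(I)$,
$$\Big|\rho_{n,B}(g)-\sum_{j<J}E_n^{-j}a_j(g;r)\Big|\le C(1+r)E_n^{-J}\|g\|_{C^K},\qquad r=\frac{E_n}{B}.$$
Moreover $|a_j(g;r)|\le C(1+r)\|g\|_{C^K}$ for $j<J$, and
$$a_0(g;r)=\operatorname{Ave}_X\sum_{\ell=1}^d\sum_{k\in\mathbb Z}g\Big(\frac{2\pi k+\vartheta_\ell(X,r)}{2\pi r}\Big).\tag{1}$$

Here $r$ is the cyclotron radius, and $1+r$ is the order of the number of Landau levels within unit distance of $E_n$. No spectral gap is assumed, and $B$ need not be large. Negative $n$ are covered by passing to $-\sigma_3H\sigma_3$, which changes the signs of $\Phi$ and $M$. Since the constants are independent of $\Gamma$, the estimate in physical units is also uniform as the twist angle tends to zero.

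I have not optimized $K$ in Theorem 1. For a fixed level the optimal value is $K=J$.

**Theorem 2 (fixed level, sharp remainder).** Fix $n\in\mathbb Z$. There are distributions $c_{n,j}$, of order at most $j$, such that for all $J\ge1$, $B\ge1$ and $g\in C_c^J(I)$,
$$\Big|\rho_{n,B}(g)-\sum_{j<J}B^{-j/2}c_{n,j}(g)\Big|\le C_{n,J}\,B^{-J/2}\|g\|_{C^J}.\tag{2}$$
We have $c_{n,0}(g)=\operatorname{Ave}\operatorname{tr}g(Z)$ and $c_{n,1}(g)=\operatorname{Ave}\operatorname{tr}(Z_1g'(Z))$, where
$$Z=\Phi,\quad Z_1=\frac{\lambda_n}{2}F+\frac{M^2}{2\lambda_n}\quad(n\neq0);\qquad Z=\Phi-M,\quad Z_1=0\quad(n=0).$$
The estimate is optimal for every $J$. For the chiral model with $n\ne0$ and $\mathfrak U\not\equiv0$, the right side of (2) cannot be replaced by $CB^{-a/2}\|g\|_{C^s}$ with $a>s$.

**Theorem 3 (explicit BM formulas).** Fix $n$, and let $B\geq1$ and $\operatorname{supp}f\subset E_n+I$.

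(a) Let $\alpha_0,\alpha_1,\theta$ be arbitrary. Put $\mathsf c=\alpha_0\cos\frac\theta2\,|V|$ and $\mathsf s=\alpha_0\sin\frac\theta2\,|V|$. For $n\ne0$,
$$\widetilde{\operatorname{Tr}}f(H)=\frac{B}{2\pi}\operatorname{Ave}\sum_\pm f(E_n\pm\mathsf c)+\frac{\sqrt B}{4\pi\lambda_n}\operatorname{Ave}\sum_\pm \mathsf s^2f'(E_n\pm\mathsf c)+O(\|f\|_{C^2}).$$
For $n=0$,
$$\widetilde{\operatorname{Tr}}f(H)=\frac B{2\pi}\operatorname{Ave}\sum_\pm f(\pm\alpha_0|V|)+O(\|f\|_{C^2}).$$

(b) If $\alpha_0=0$, then
$$\widetilde{\operatorname{Tr}}f(H)=\frac B\pi f(E_n)+\operatorname{Ave}(\mathfrak U)\Big[\frac{|n|}{2\pi}f''(E_n)+\frac{3\lambda_n}{4\pi\sqrt B}f'(E_n)\Big]+O(B^{-1}\|f\|_{C^4}).$$
Also, for every $\varphi\in C_c(\mathbb R)$,
$$\lim_{B\to\infty}\rho_{n,B}\big(\varphi(\sqrt B\,\cdot)\big)=\operatorname{Ave}\sum_\pm\varphi\big(\pm\sqrt{|n|\mathfrak U}\big).\tag{3}$$

For $\alpha_1=0$, part (a) corrects the $\sqrt B$ term printed in [BKZ, Theorem 2]. That term needs the factor $1/(2\lambda_n)$, which does appear in Appendix A there, and it vanishes for $n=0$. As a check, for constant $V$ and $\theta=\pi$ the exact levels with $n\geq1$ are
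$$\sqrt{E_n^2+\mathsf s^2}=E_n+\frac{\mathsf s^2}{2\lambda_n\sqrt B}+\cdots.$$

## 2. Reduction to a linear pencil

Let $(h_k)_{k\ge0}$ be the standard basis of $\ell^2=\ell^2(\mathbb N_0)$, and let $\mathsf ah_k=\sqrt k\,h_{k-1}$. Define self-adjoint $Y_1,Y_2$ by $Y_1-iY_2=\sqrt2\,\mathsf a$, so that $[Y_1,Y_2]=-i$. Give $\mathbb T$ its normalized measure. On $\mathcal H=\ell^2\otimes\mathbb C^2\otimes L^2(\mathbb T;\mathbb C^d)$ put
$$\widehat H=\sqrt B\,G+Q,\qquad G=\sigma\cdot Y,\qquad Q=\sigma\cdot D+\mathcal V.$$
This is self-adjoint: it is a bounded perturbation of a direct sum over Fourier modes in $x$. Neither $G$ nor $Q$ depends on $B$.

With $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$ and $\beta=D_1+A_1-i(D_2+A_2)$, we have
$$Q=\sigma_+\beta+\sigma_-\beta^*+\Phi+\sigma_3M,\qquad[\beta,\beta^*]=2F.$$

Let $\uparrow,\downarrow$ and $(\xi_\ell)$ be the standard bases of $\mathbb C^2$ and $\mathbb C^d$. Call $\ker(G^2-2m)$ *level* $m$. The operator $Q$ changes the level by at most one. The *basic vectors* of level $m$ are the $x$-independent vectors $h_m\otimes\downarrow\otimes\,\xi_\ell$ and, if $m\geq1$, $h_{m-1}\otimes\uparrow\otimes\,\xi_\ell$. Write $E=E_n$ and
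$$t_m(g)=\sum_{e\text{ basic of level }m}\langle e,g(\widehat H-E)e\rangle,\qquad R(z)=(\widehat H-E-z)^{-1},\qquad\eta=|\operatorname{Im}z|.$$

We use the Helffer–Sjöstrand formula [DS, Chapter 8]. A function $g\in C_c^K(I)$ has an extension $\tilde g$, supported in $I+i[-1,1]$, with $|\bar\partial\tilde g|\le C\|g\|_{C^K}\eta^{K-1}$. Put
$$\mathcal I_g[u]=\frac1\pi\int\bar\partial\tilde g(z)\,u(z)\,d^2z.$$
Then $g(T)=\mathcal I_g[(T-z)^{-1}]$ for self-adjoint $T$ and $K\geq2$. Also $\mathcal I_g[u]=0$ if $u$ is holomorphic near $\operatorname{supp}\tilde g$. Throughout, $z$ lies in a fixed bounded set and $0<\eta\le1$.

**Lemma 4.** Let $N\ge1$ and $\Delta=\min\{|\sqrt{2Bm'}-|E||:m'\ge0,\ |m'-m|\le N\}$. Then
$$|t_m(g)|\le C_N(1+\Delta)^{-N}\|g\|_\infty,$$
uniformly in $m,n,B$.

*Proof.* Since $|t_m(g)|\le2d\|g\|_\infty$, we may assume that $\Delta$ is large. By positivity we may replace $g$ by a fixed smooth cutoff $\chi\ge1_I$.

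On the levels within $N$ of $m$, the operator $R_0=(\sqrt BG-E-z)^{-1}$ is holomorphic near $\operatorname{supp}\tilde\chi$ and has norm at most $2/\Delta$. It also commutes with $D$. In the identity
$$Re=\sum_{j<N}R_0(-QR_0)^je+R(-QR_0)^Ne,$$
the sum is therefore holomorphic, and the last term is $O(\Delta^{-N}\eta^{-1})$. Apply $\mathcal I_\chi$. ∎

**Lemma 5.** $\rho_{n,B}(g)=\sum_{m\ge0}t_m(g)$.

*Proof.* We may assume $g\ge0$. We use the standard covariant family (cf. [BES]), $H_x=\sigma\cdot\Pi_y+\mathcal V(x+y)$, acting in $y\in\mathbb R^2$.

The change of variables $(x,y)\mapsto(x+y,y)$ on $\mathbb T\times\mathbb R^2$ fixes functions independent of $x$. It turns $\int^\oplus H_x\,dx$ into $\sigma\cdot(\Pi_y+D_x)+\mathcal V(x)$. In the Landau decomposition $L^2(\mathbb R^2_y)=\ell^2\otimes\mathcal G$ we have $\Pi=\sqrt B\,Y\otimes1$, so this operator is $\widehat H\otimes1_{\mathcal G}$. Consequently
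$$\operatorname{Ave}_x\,g(H_x-E)=T_0\otimes1_{\mathcal G},$$
where $T_0\ge0$ is the compression of $g(\widehat H-E)$ to the $x$-independent vectors. By Lemma 4, $\operatorname{Tr}T_0=\sum_m t_m(g)<\infty$.

Now take traces per unit area. Each $H_x$ is a magnetic translate of $H$, so the left side gives $\widetilde{\operatorname{Tr}}\,g(H-E)$. The kernel of $|h_k\rangle\langle h_l|\otimes1$ equals $\delta_{kl}B/2\pi$ on the diagonal, so the right side gives $\frac B{2\pi}\operatorname{Tr}T_0$. ∎

## 3. Proof of Theorem 1

Fix $J\geq2$, take $K$ large in terms of $J$, and normalize $\|g\|_{C^K}=1$. Note that $Er=2n$. We expand each $t_m$ and then sum over $m$.

### Step 1. An angle variable

Embed $\mathcal H$ in $\mathcal H'=L^2(\mathbb T\times S^1;\mathbb C^2\otimes\mathbb C^d)$ by
$$h_k\otimes\uparrow\ \mapsto e^{i(k+1-n)\phi}\uparrow,\qquad h_k\otimes\downarrow\ \mapsto e^{i(k-n)\phi}\downarrow.$$
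The complement $\mathcal H^\perp$ corresponds to $k<0$. Let $P_{\mathcal H}$ be the projection onto $\mathcal H$. Put $\mu=D_\phi$ and $p=\mu/r$. Then $\widehat H$ is the restriction to $\mathcal H$ of $\Lambda\sigma_1+Q$, where
$$\Lambda=\sqrt{(E^2+2Ep)_+},\qquad Q=e^{i\phi}\sigma_+\beta+e^{-i\phi}\sigma_-\beta^*+\Phi+\sigma_3M.$$
Both terms commute with $P_{\mathcal H}$, because $Q$ preserves $k$ and $\Lambda=0$ for $\mu\le-n$.

Let $P_\pm=(1\pm\sigma_1)/2$. The compression of $p\sigma_1+Q$ to the range of $P_+$ is
$$\mathcal L=p+\mathcal L_1,\qquad\mathcal L_1=\cos\phi\,(D_1+A_1)+\sin\phi\,(D_2+A_2)+\Phi .$$
In the coordinates $x=X+r(\sin\phi,-\cos\phi)$, it is the direct integral over $X\in\mathbb T$ of the self-adjoint operators
$$\mathcal L_X=r^{-1}D_\phi+(\Phi+A_1\cos\phi+A_2\sin\phi)\big(X+r(\sin\phi,-\cos\phi)\big)$$
on the circle. These are elliptic and depend smoothly on $X$, so $(\mathcal L-z)^{-1}$ preserves smooth functions.

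Put $q=\mu/(1+r)$ and $\|u\|_s=\sum_{|\alpha|+k\le s}\|D_x^\alpha q^ku\|$. Uniformly in $r>0$,
$$\|Qu\|_s\le C\|u\|_{s+1},\qquad\|(\mathcal L-z)^{-1}u\|_s\le C\eta^{-2s-1}\|u\|_s.\tag{4}$$
To see the second bound, note that $p$ commutes with $D_x$ and $q$. So $[D_x^\alpha q^k,\mathcal L]$ is a combination, with uniformly bounded coefficients, of operators $D_x^{\alpha'}q^{k'}$ with
$$|\alpha'|+k'\le|\alpha|+k,\qquad|\alpha'|+2k'<|\alpha|+2k.$$
Induction on $|\alpha|+2k$ gives (4).

Fix $\nu\in\mathbb Z$, and let $e$ be one of the $2d$ vectors $e^{i\nu\phi}\uparrow\otimes\,\xi_\ell$, $e^{i\nu\phi}\downarrow\otimes\,\xi_\ell$. It either lies in $\mathcal H^\perp$ or is basic of level $n+\nu$. Put
$$w=1+\frac{|\nu|}{1+r}.$$
We write $O_*(b)$ for a quantity bounded by $C(w/\eta)^\kappa b$, where $\kappa$ depends only on $J$ and on the index $s$ of the norm used.

In Steps 2 and 3 we construct vectors $\psi_j(z)$ that depend on $e$ and $r$, but not on $E$. They are $O_*(1)$ in every norm $\|\cdot\|_s$. Set
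$$\Psi=\sum_{j\le J}E^{-j}\psi_j,\qquad a_{j,\nu}=\sum_e\mathcal I_g[\langle e,\psi_j\rangle],\qquad\delta_\nu=\Big|t_{n+\nu}(g)-\sum_{j\le J}E^{-j}a_{j,\nu}\Big|,$$
with $t_m=0$ for $m<0$. We shall prove
$$\delta_\nu\le CE^{-J}w^\kappa.\tag{5}$$

### Step 2. The case $r\ge1$

For all real $p$ and each $l\geq0$, Taylor's formula gives
$$\Lambda=E+\sum_{i<l}k_iE^{-i}p^{i+1}+O(E^{-l}|p|^{l+1}),\qquad k_0=1.$$
(For $|p|\geq E/4$ the bound is immediate.) Put $T_0=p\sigma_1+Q-z$ and $T_i=k_ip^{i+1}\sigma_1$ for $i\ge1$. Solve
$$P_-\psi_0=0,\qquad-2P_-\psi_{j+1}+\sum_{i\le j}T_i\psi_{j-i}=\delta_{j0}e .$$
The $P_+$ component determines $P_+\psi_j$ by inverting $\mathcal L-z$. The $P_-$ component then determines $P_-\psi_{j+1}$. Since $|p|\le2|q|$, (4) gives $\psi_j=O_*(1)$ and
$$(\Lambda\sigma_1+Q-E-z)\Psi=e+O_*(E^{-J}).$$

If $e\in\mathcal H$, apply $R(z)P_{\mathcal H}$ to obtain
$$\langle e,R(z)e\rangle=\langle e,\Psi\rangle+O_*(E^{-J}).\tag{6}$$
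If $e\perp\mathcal H$, then $|\nu|\ge n$, so $w\ge E/4$, and trivially $\langle e,\Psi\rangle=O_*(E^{-J})$. Applying $\mathcal I_g$ proves (5).

### Step 3. The case $r<1$

Here $p$ is not controlled by $q$, so we remove the square root by a similarity. We prove (5) for $|\nu|\le\mu_0:=C_0\sqrt n$, where $C_0\ge1$ is arbitrary. The constant $C$ may depend on $C_0$, but $\kappa$ will not.

Define $\gamma h_k=\gamma_kh_k$, with $\gamma_k^2=k!\,n^{n-k}/n!$. Then $\gamma$ commutes with $Q$, and $\gamma_k/\gamma_{k-1}=\sqrt{k/n}$. On smooth vectors of $\mathcal H$ with finitely many levels, it follows that
$$(\widehat H-E)\gamma=\gamma(\mathcal N+Q),\qquad\mathcal N=\begin{pmatrix}-E&E+2p\\E&-E\end{pmatrix}.\tag{7}$$
Multiplying the ratios $\sqrt{k/n}$ also shows that, for each $C'$,
$$1\le\gamma_k\le C\quad\text{whenever }k\ge0,\ |k-n|\le C'\sqrt n.\tag{8}$$

Consider $\mathcal N$ on all of $\mathcal H'$. In spin components,
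$$\mathcal N(u+v,u)=(2pu,0)+E(-v,v).$$
Write $\psi_j=(u_j+v_j,u_j)$ and solve
$$v_0=0,\qquad(2pu_j,0)+(Q-z)\psi_j+(-v_{j+1},v_{j+1})=\delta_{j0}e.$$
The mean of the two components is
$$(\mathcal L-z)u_j=b_j,\tag{9}$$
where $b_j$ is the mean of the components of $\delta_{j0}e-(Q-z)(v_j,0)$. The second component then gives $v_{j+1}$. No multiplication by $p$ occurs in this procedure. So (4) gives $\psi_j=O_*(1)$ and, in every norm $\|\cdot\|_s$,
$$(\mathcal N+Q-z)\Psi=e-E^{-J}(-v_{J+1},v_{J+1})=e+O_*(E^{-J}).\tag{10}$$
To use (7) and (8), we must remove two parts of $\Psi$.

*The part in $\mathcal H^\perp$.* Let $P^c=1-P_{\mathcal H}$. Since $E+2p=0$ at $\mu=-n$, we have $P^c\mathcal NP_{\mathcal H}=0$.

The compression $\mathcal N^c$ of $\mathcal N$ to $\mathcal H^\perp$ has an inverse of norm $O(E^{-1})$. Indeed, it equals $-E$ at $\mu=-n$. For $\mu<-n$ it is a $2\times2$ block with determinant $2E|p|$ and entries $O(|p|)$.

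By (10),
$$P^c\Psi=(\mathcal N^c)^{-1}\big[P^ce-(Q-z)P^c\Psi+O_*(E^{-J})\big].$$
Iterating $J+1$ times gives
$$P^c\Psi=(\text{a polynomial in }z)+O_*(E^{-J-1}),\tag{11}$$
and the polynomial is zero if $e\in\mathcal H$. If $e\perp\mathcal H$, (11) shows that $\mathcal I_g[\langle e,\Psi\rangle]=O(E^{-J}w^\kappa)$, as required. Assume from now on that $e\in\mathcal H$.

*The part with large $|\mu|$.* If $|\mu|\ge\mu_0$, then $|p|\ge\sqrt n/r\ge\sqrt{n/r}=\sqrt{E/2}$. Write (9) as $pu_j=(z-\mathcal L_1)u_j+b_j$. For $k\ge\mu_0$ this gives
$$\|1_{|\mu|>k+1}u_j\|_s\le CE^{-1/2}\big(\|1_{|\mu|>k}u_j\|_{s+1}+\|1_{|\mu|>k}b_j\|_s\big).$$
Iterate this $2J$ times, and use induction on $j$. The source $e$ is supported in $|\mu|\le\mu_0$, and $Q$ shifts $\mu$ by at most one. We obtain an integer $k_*=k_*(J)$ such that
$$\|1_{|\mu|>\mu_0+k_*}\Psi\|_1=O_*(E^{-J}).\tag{12}$$

Let $\Psi'=1_{|\mu|\le\mu_0+k_*+1}P_{\mathcal H}\Psi$. The cutoff commutes with $\mathcal N$, and (12) controls its commutator with $Q$. Also $\|P_{\mathcal H}\mathcal NP^c\|=E$. Hence (10) and (11) give
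$$(\mathcal N+Q-z)\Psi'=e+O_*(E^{-J}).$$
The error lies in $\mathcal H$ and is supported where (8) applies. Now apply $R(z)\gamma$ and use (7). Since $e$ is an eigenvector of $\gamma$, we obtain (6), and therefore (5).

### Step 4. Decay in $\nu$

For every $N$ there is $\nu_N\geq1$, independent of $r$ and $n$, such that
$$|t_{n+\nu}(g)|+\sum_{j\le J}|a_{j,\nu}|\le C_N(1+|\nu|/r)^{-N}\qquad\text{for }|\nu|\ge\nu_N.\tag{13}$$

For $t_{n+\nu}$ this follows from Lemma 4, since $|\Lambda-E|\ge|p|/(1+\sqrt{|p|})$ when $E\ge1$ and $\mu\ge-n$.

For $a_{j,\nu}$ we may assume that $|\nu|/r$ is large, because $|a_{j,\nu}|\le Cw^\kappa$. Each $\psi_j$ is obtained from $e$ by finitely many applications of constant spin matrices, $Q-z$, $(\mathcal L-z)^{-1}$ and, if $r\ge1$, $p$. Starting from the innermost resolvent, substitute
$$(\mathcal L-z)^{-1}=\sum_{i<N'}(p-z)^{-1}\big(-\mathcal L_1(p-z)^{-1}\big)^i+(\mathcal L-z)^{-1}\big(-\mathcal L_1(p-z)^{-1}\big)^{N'}.$$
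Once a last term has been chosen, estimate the remaining operators by (4).

The vectors produced by the finite sums are supported within a bounded distance of $\nu$. If $\nu_N$ is large, then $|p|\ge|\nu|/2r$ on their supports, so they are holomorphic in $z$. On these vectors, each $(p-z)^{-1}$ gains a factor $Cr/|\nu|$, each $q$ costs $Cw$, and derivatives in $x$ cost only constants. Therefore
$$\psi_j=\text{holomorphic}+O\big((r/|\nu|)^{N'}(w/\eta)^\kappa\big),$$
with $\kappa$ independent of $N'$. Since $w\le1+|\nu|/r$, taking $N'\geq N+\kappa$ proves (13).

### Step 5. Summation

Choose $N\geq J(\kappa+2)$, and take $C_0=\nu_N$ in Step 3. If $r<1$ and $|\nu|>C_0\sqrt n$, then $|\nu|/r\ge\sqrt{E/2}$, so (13) implies (5). Thus (5) holds for all $\nu$ and $r$.

By (13) and the trivial bounds for $|\nu|<\nu_N$, both $\delta_\nu$ and $|a_{j,\nu}|$ are at most $Cw^{-N}$. Combining this with (5),
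$$\delta_\nu\le C(E^{-J}w^\kappa)^{1-1/J}(w^{-N})^{1/J}\le CE^{1-J}w^{-2}.$$
Now $\sum_\nu w^{-2}\le C(1+r)$. Define $a_j(g;r)=\sum_\nu a_{j,\nu}$. Lemma 5 gives the estimates of Theorem 1 after replacing $J$ by $J+1$.

In both constructions,
$$a_{0,\nu}=\sum_\ell\langle e^{i\nu\phi}\xi_\ell,g(\mathcal L)e^{i\nu\phi}\xi_\ell\rangle.$$
Passing to the coordinates $(X,\phi)$ leaves these vectors unchanged, so $a_0=\operatorname{Ave}_X\operatorname{Tr}g(\mathcal L_X)$. The solutions of $\mathcal L_Xu=tu$ are $e^{irt\phi}\mathcal W(\phi)u(0)$. Imposing periodicity gives the eigenvalues $t=(2\pi k+\vartheta_\ell)/(2\pi r)$. This proves (1). ∎

## 4. Proof of the estimate in Theorem 2

Put $\varepsilon=B^{-1/2}$. Constants may now depend on $n$. By Lemma 4 with $N=J+3$, the levels with $|m-|n||>J+3$ contribute $O(\varepsilon^J\|g\|_\infty)$ in total. It therefore suffices to expand $\langle e,g(\widehat H-E)e\rangle$ for one basic vector $e$. The aim is to lose exactly one power of $\eta$ for each power of $\varepsilon$.

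### Step 1. Conjugation

We use a version of the guiding-centre transformation of [HS, BKZ]. Let $\Xi=D_1Y_2-D_2Y_1$. Then $e^{i\varepsilon\Xi}Ye^{-i\varepsilon\Xi}=Y-\varepsilon D$, and $e^{i\varepsilon\Xi}$ fixes $e$. So we may replace $\widehat H$ by
$$\varepsilon^{-1}G+W(\varepsilon),\qquad W(\varepsilon)=e^{i\varepsilon\Xi}\mathcal Ve^{-i\varepsilon\Xi}.$$
The Taylor coefficients of $W$ are $W_j=(i\operatorname{ad}\Xi)^j\mathcal V/j!$. By induction, $W_j$ is a sum of terms $C(x)Y^{\alpha'}D^\alpha$ with $|\alpha'|+2|\alpha|\le j$.

In this section we use the norms
$$\|u\|_s=\sum_{|\alpha|+|\alpha'|\le s}\|(\eta D)^\alpha Y^{\alpha'}u\|.$$
For $|t|\le\varepsilon$, the operator $e^{it\Xi}$ has norm at most $C(1+\varepsilon/\eta)^s$ with respect to $\|\cdot\|_s$. Since $\lfloor j/2\rfloor\le j-1$ for $j\ge1$, we get
$$\|W_ju\|_s\le C\eta^{1-j}\|u\|_{s+j},\qquad\Big\|\Big(W(\varepsilon)-\sum_{i<j}\varepsilon^iW_i\Big)u\Big\|\le C\varepsilon^j\eta^{1-j}\Big(1+\frac\varepsilon\eta\Big)^j\|u\|_j.\tag{14}$$

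### Step 2. The recursion

The normalized eigenvectors of $G$ are $u_0=(0,h_0)$ and $u_n=2^{-1/2}(\operatorname{sgn}(n)h_{|n|-1},h_{|n|})$. Let $P$ project onto $u_n\otimes L^2(\mathbb T;\mathbb C^d)$. Then $P\mathcal VP$ is multiplication by $Z$. Put
$$P^\perp=1-P,\qquad S=(G-\lambda_n)^{-1}P^\perp,\qquad R_Z=(Z(x)-z)^{-1}.$$
With respect to each $\|\cdot\|_s$, the operators $P$ and $S$ are bounded, and $R_Z$ has norm $O(\eta^{-1})$.

We solve
$$P^\perp\psi_0=0,\qquad(G-\lambda_n)\psi_{j+1}+\sum_{i\le j}W_i\psi_{j-i}-z\psi_j=\delta_{j0}e.$$
Explicitly,
$$\begin{aligned}P\psi_j&=R_ZP\Big(\delta_{j0}e-W_0P^\perp\psi_j-\sum_{1\le i\le j}W_i\psi_{j-i}\Big),\\ P^\perp\psi_{j+1}&=S\Big(\delta_{j0}e-(W_0-z)\psi_j-\sum_{1\le i\le j}W_i\psi_{j-i}\Big).\end{aligned}\tag{15}$$

Let $[u]_s$ be the $L^2$ norm of $\|u(z)\|_s$ in $\operatorname{Re}z$ over a fixed bounded interval $I'$, at fixed $\operatorname{Im}z$. Pointwise in $x$,
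$$\|(\eta D)^\alpha R_Z\|\le C\|R_Z\|,\qquad\int_{\mathbb R}\|R_Z\|^2\,d\operatorname{Re}z\le\pi d/\eta.$$
Thus $[\psi_0]_s\le C\eta^{-1/2}$. Induction in (15), using (14), gives
$$[\psi_j]_s+[P^\perp\psi_{j+1}]_s\le C\eta^{-j-1/2}.\tag{16}$$

For $\Psi=\sum_{j<J}\varepsilon^j\psi_j+\varepsilon^JP^\perp\psi_J$, the error $(\varepsilon^{-1}(G-\lambda_n)+W(\varepsilon)-z)\Psi-e$ equals
$$\varepsilon^J(W(\varepsilon)-z)P^\perp\psi_J+\sum_{j<J}\varepsilon^j\Big(W(\varepsilon)-\sum_{i<J-j}\varepsilon^iW_i\Big)\psi_j.$$
By (14) and (16), its $[\,\cdot\,]_0$ norm is at most $C\varepsilon^J\eta^{1/2-J}(1+\varepsilon/\eta)^J$.

The spectral theorem gives $\int_{\mathbb R}\|R(z)^*e\|^2\,d\operatorname{Re}z=\pi/\eta$. We apply Cauchy–Schwarz, and use (16) to drop the last term of $\Psi$. For every $J\geq1$ this gives
$$\int_{I'}\Big|\langle e,R(z)e\rangle-\sum_{j<J}\varepsilon^j\langle e,\psi_j\rangle\Big|\,d\operatorname{Re}z\le C\Big(\frac\varepsilon\eta\Big)^J\Big(1+\frac\varepsilon\eta\Big)^J.\tag{17}$$

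### Step 3. The coefficients have order at most $j$

By induction in (15), $\psi_j$ and $P^\perp\psi_{j+1}$ involve finitely many levels. Their components are finite sums of products
$$z^kC_0R_ZC_1\cdots R_ZC_l,\qquad l\le j+1,$$
with smooth coefficients $C_i(x)$. Here we use that each derivative adds at most one factor $R_Z$, and that $W_i$ contains at most $i-1$ derivatives for $i\geq1$.

At each $x$, insert the spectral decomposition of $Z(x)$. For real $z_i$, the integral $\mathcal I_g[z^k\prod_{i=1}^l(z_i-z)^{-1}]$ is, up to sign, a divided difference of $t^kg(t)$ of order $l-1$. It vanishes if $l=0$. Hence $c_j^e(g):=\mathcal I_g[\langle e,\psi_j\rangle]$ satisfies
$$|c_j^e(g)|\le C\|g\|_{C^j},\tag{18}$$
and extends to $C^j_c$.

The operator $W_i$ changes the level by at most $i+1$. So if $e$ has level $m$ with $|m-|n||>j$, then (15) gives $P\psi_i=0$ for $i\le j$. In that case $\psi_j$ is a polynomial in $z$ and $c_j^e=0$. We can thus define $c_{n,j}=\sum_ec_j^e$, a finite sum.

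### Step 4. Test functions in $C^J$

Let $\mathcal R_J(g)=\langle e,g(\widehat H-E)e\rangle-\sum_{j<J}\varepsilon^jc_j^e(g)$, and normalize $\|g\|_{C^J}=1$.

Let $g^{[k]}$ be the mollification of $g$ at scale $2^{-k}$, using a smooth compactly supported kernel with integral one and vanishing moments of orders $1,\dots,J$. Put $g_0=g^{[0]}$ and $g_k=g^{[k]}-g^{[k-1]}$. Taylor's formula gives
$$\|g-g^{[k]}\|_{C^j}\le C2^{k(j-J)}\quad(j\le J),\qquad\|g_k\|_{C^l}\le C_l2^{k(l-J)}\quad(l\ge0).$$
Choose $k_0$ with $2^{k_0}\le\varepsilon^{-1}<2^{k_0+1}$. By (18),
$$|\mathcal R_J(g-g^{[k_0]})|+\varepsilon^J|c_J^e(g^{[k_0]})|\le C\varepsilon^J.$$

It remains to bound $\sum_{k\le k_0}\mathcal R_{J+1}(g_k)$. Take $\chi\in C_c^\infty(-1,1)$ equal to one near $0$, and use the extension
$$\tilde g_k(t+iy)=\chi(2^ky)\sum_{l\le2J+2}g_k^{(l)}(t)\frac{(iy)^l}{l!}.$$
It is supported in $\eta\le2^{-k}$ and satisfies $|\bar\partial\tilde g_k|\le C2^{k(1-J)}(2^k\eta)^{2J+2}$. Since $2^k\varepsilon\le1$, estimate (17) at order $J+1$ gives
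$$|\mathcal R_{J+1}(g_k)|\le C2^{-kJ}(2^k\varepsilon)^{J+1}=C2^k\varepsilon^{J+1}.$$
The sum over $k\le k_0$ is $O(\varepsilon^J)$. This proves (2). ∎

## 5. Explicit coefficients and optimality

To compute the coefficients we omit the conjugation and run (15) with $W_0=Q$ and $W_i=0$ for $i\ge1$. This is possible because $P\sigma_1P=P\sigma_2P=0$, so $PQP=Z$. The resulting resolvent expansion has error $O(\varepsilon^J\eta^{-C_J})$. By uniqueness of asymptotic expansions for smooth $g$, it gives the same $c_{n,j}$.

### 5.1. The first two coefficients

The sum over $e$ is a trace, so we may use the basis $u_m\otimes\xi_\ell$. At orders $0$ and $1$, the vectors with $m\neq n$ give only holomorphic terms. For $m=n$,
$$\psi_0=R_Ze,\qquad P\psi_1=-R_ZZ_1R_Ze,\qquad Z_1=-PQSQP.$$
This gives $c_{n,0}=\operatorname{Ave}\operatorname{tr}g(Z)$ and $c_{n,1}=\operatorname{Ave}\operatorname{tr}(Z_1g'(Z))$, once we identify $Z_1$ as the stated matrix function.

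Let $n\ne0$. The vectors $\sigma_\pm u_n$ have level $|n|\pm1$, squared norm $1/2$, and a single spin component. On their levels $S=(G+\lambda_n)/(G^2-\lambda_n^2)$, so
$$\langle\sigma_\pm u_n,S\sigma_\pm u_n\rangle=\pm\lambda_n/4.$$
Also $\sigma_3u_n=-u_{-n}$. Hence
$$Z_1=\frac{\lambda_n}4[\beta,\beta^*]+\frac{M^2}{2\lambda_n}=\frac{\lambda_n}2F+\frac{M^2}{2\lambda_n}.$$
For $n=0$ we have $\sigma_-u_0=0$, $\sigma_3u_0=-u_0$ and $\langle\sigma_+u_0,S\sigma_+u_0\rangle=0$. So $Z_1=0$.

### 5.2. Proof of Theorem 3(a)

Apply (2) with $J=2$ and $g=f(E_n+\cdot)$. The eigenvalues of $\Phi$ are $\pm\mathsf c$, those of $\Phi-M$ are $\pm\alpha_0|V|$, and $M^2=\mathsf s^2$.

It remains to show that the $F$ term averages to zero. Since $\operatorname{tr}F=0$, the function $\operatorname{tr}(Fg'(\Phi))$ is a function of $|V|$ times
$$\operatorname{tr}(F\Phi)=2\alpha_0\alpha_1\cos\tfrac\theta2\;\operatorname{Im}\big(\bar V(\partial_\zeta U-\overline{\partial_\zeta U_-})\big).$$
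This is odd under $\zeta\mapsto\bar\zeta$, while $|V|$ is even. ∎

### 5.3. Proof of Theorem 3(b)

Now $\Phi=M=0$ and $R_Z=-1/z$. The recursion gives
$$c_{n,j}(g)=\sum_{k\le j}\frac{g^{(k)}(0)}{k!}\sum_\ell\langle\xi_\ell,\mathcal P_{k,j}(\beta,\beta^*)\xi_\ell\rangle,\tag{19}$$
where the $\mathcal P_{k,j}$ are noncommutative polynomials depending only on $n,k,j$.

Such polynomials are determined by their values on matrices of all sizes. So replace $\beta$ by a matrix. The recursion then gives the convergent perturbation series of the resolvent on $|z|=1$. Therefore
$$\sum_j\varepsilon^j\mathcal P_{k,j}=\operatorname{Tr}_{\ell^2\otimes\mathbb C^2}\big[(\widehat H-E)^k\pi_\varepsilon\big],$$
where $\pi_\varepsilon$ is the finite-rank spectral projection near $E$. This has four consequences.

1. $\mathcal P_{k,j}$ is homogeneous of degree $k+j$. This follows by scaling $\beta$ and $\varepsilon^{-1}$ together.
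2. Each monomial contains $\beta$ and $\beta^*$ equally often, by conjugation with $e^{i\phi G^2/2}$. In particular $\mathcal P_{k,j}=0$ when $k+j$ is odd.
3. $\mathcal P_{k,j}$ is invariant under $\beta\mapsto\beta+c$ for $c\in\mathbb C$, because a unitary translation of $Y$ implements this change.
4. $\mathcal P_{k,k}=Z_1^k=(\lambda_nF/2)^k$, because $(\widehat H-E)\pi_\varepsilon=\varepsilon PZ_1+O(\varepsilon^2)$.

Up to order $j=3$, only $\mathcal P_{0,2}$ and $\mathcal P_{1,3}$ remain to be found. By 1–3, $\mathcal P_{0,2}$ is a multiple of $[\beta,\beta^*]=2F$. It contributes nothing, since $\operatorname{Ave}\operatorname{tr}F=0$.

For $\mathcal P_{1,3}$, abbreviate $x=\beta$ and $y=\beta^*$. Let $b_1,\dots,b_6$ be the coefficients of $xxyy$, $xyxy$, $xyyx$, $yxxy$, $yxyx$, $yyxx$. Property 3 forces
$$b_3=b_4=-2b_1-b_2,\qquad b_5=-b_2-2b_4,\qquad2b_6=-b_3-b_5.$$
The invariant polynomials thus form a space of dimension at most two. Hence
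$$\mathcal P_{1,3}=\kappa_nF^2+\kappa_n'[\beta,[\beta^*,F]].$$
The last term has zero averaged trace, both for matrices and for our differential operator $\beta$.

To find $\kappa_n$ for $n\ge1$, take $\beta=\begin{pmatrix}0&1\\0&0\end{pmatrix}$, for which $\operatorname{tr}F^2=\frac12$. Put $t=\varepsilon/\sqrt2$. The positive eigenvalues of $\widehat H$ are $\sqrt{2B}$ times the nonzero singular values of $\mathsf a+t\beta$. The operator $(\mathsf a+t\beta)^*(\mathsf a+t\beta)$ is the direct sum of a zero and the blocks
$$\begin{pmatrix}m&t\sqrt m\\t\sqrt m&m-1+t^2\end{pmatrix},\qquad m\ge1.$$
The eigenvalues of these blocks are $m+x_m$ and $m-1+t^2-x_m$, where $x_m=mt^2-m(m-1)t^4+O(t^6)$. So the two eigenvalues of $\widehat H$ near $E$ are
$$E\sqrt{1+t^2-(n-1)t^4+O(t^6)},\qquad E\sqrt{1-t^2+(n+1)t^4+O(t^6)}.$$
Their shifts from $E$ add up to
$$\tfrac34Et^4+O(Et^6)=\tfrac3{16}\lambda_n\varepsilon^3+O(\varepsilon^5).$$
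Thus $\kappa_n=3\lambda_n/8$. The spectrum is symmetric about zero, so this formula also holds for $n\le0$.

In the BM model, $\operatorname{tr}F=\operatorname{tr}F^3=0$ and $\operatorname{tr}F^2=4\mathfrak U$. Therefore (19) gives
$$c_{n,0}=2g(0),\quad c_{n,1}=0,\quad c_{n,2}=|n|\operatorname{Ave}(\mathfrak U)\,g''(0),\quad c_{n,3}=\tfrac32\lambda_n\operatorname{Ave}(\mathfrak U)\,g'(0).$$
The expansion in (b) is now (2) with $J=4$.

To prove (3), take $I\supset[-\|\mathcal V\|_\infty,\|\mathcal V\|_\infty]$. For large $B$, the restriction of the measure $\rho_{n,B}$ to $I$ is supported in this smaller interval. By (2), (19) and property 4, its $k$-th moment is
$$\varepsilon^k\operatorname{Ave}\operatorname{tr}(\lambda_nF/2)^k+O(\varepsilon^{k+1}).$$
After dilation by $\varepsilon^{-1}$, all moments converge to those of a compactly supported measure. The method of moments gives weak convergence. The eigenvalues of $\lambda_nF/2$ are $\pm\sqrt{|n|\mathfrak U}$, which proves (3). ∎

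### 5.4. Optimality

Consider the chiral model with $n\ne0$ and $\mathfrak U\not\equiv0$, and let $I$ contain $0$. Choose $\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$ for which the right side of (3) is positive, and put $g=\varphi(\sqrt B\,\cdot)$.

All $c_{n,j}(g)$ vanish by (19), so the left side of (2) tends to a positive limit. On the other hand, $B^{-a/2}\|g\|_{C^s}=O(B^{(s-a)/2})$, which tends to zero if $a>s$. This completes the proof of Theorem 2. ∎

## References

[BKZ] S. Becker, J. Kim, X. Zhu, *Magnetic response properties of twisted bilayer graphene*, arXiv:2201.02170.

[BZ] S. Becker, X. Zhu, *Spectral theory of twisted bilayer graphene in a magnetic field*, arXiv:2401.02250.

[BES] J. Bellissard, A. van Elst, H. Schulz-Baldes, *The noncommutative geometry of the quantum Hall effect*, J. Math. Phys. 35 (1994).

[BK] J. Bolte, S. Keppeler, *A semiclassical approach to the Dirac equation*, Ann. Physics 274 (1999).

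[CM] E. Cancès, L. Meng, *Semiclassical analysis of two-scale electronic Hamiltonians for twisted bilayer graphene*, arXiv:2311.14011.

[DD] M. Dimassi, A. T. Duong, *Trace asymptotics formula for the Schrödinger operators with constant magnetic fields*, arXiv:1302.4074.

[DS] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.

[GU] V. Guillemin, A. Uribe, *Circular symmetry and the trace formula*, Invent. Math. 96 (1989).

[HS] B. Helffer, J. Sjöstrand, *Équation de Schrödinger avec champ magnétique et équation de Harper*, Lecture Notes in Physics 345, 1989.

[HPUV] G. Hernandez-Duenas, S. Pérez-Esteva, A. Uribe, C. Villegas-Blas, *Perturbations of the Landau Hamiltonian: asymptotics of eigenvalue clusters*, arXiv:1911.08989.

[PRV] A. Pushnitski, G. Raikov, C. Villegas-Blas, *Asymptotic density of eigenvalue clusters for the perturbed Landau Hamiltonian*, Comm. Math. Phys. 320 (2013).

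[W] W.-M. Wang, *Asymptotic expansion for the density of states of the magnetic Schrödinger operator with a random potential*, Comm. Math. Phys. 172 (1995).
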